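\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Uniform $W^{1,p}$ Estimates\\ in Perforated Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Z.~Shen's $W^{1,p}$ estimates for the Dirichlet Laplacian in domains with small, not necessarily periodic, holes. The proof yields the estimates without the loss $\eta^{-\delta}$ of the original statement, and it uses no interpolation, correctors, exterior problems or large-scale regularity. The main observation is that, for $p\ge 2$, the Dirichlet integral of $|u|^{\frac p2-1}u$ controls the $L^p$ norm of $\nabla u$ as well as that of $u$.
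\end{abstract}

\section{Introduction}\label{section-1}

This note is concerned with $L^p$ bounds for $u$ and $\nabla u$, where $u$ solves
\begin{equation}\label{DP}
\left\{
\aligned
-\Delta u & =F+\dv (f) & \quad & \text{ in } D,\\
u & =0 & \quad & \text{ on } \partial D,
\endaligned
\right.
\end{equation}
and $D\subset\R^d$ has holes of size $\e\eta$ at distance about $\e$ from one another. The question is how the bounds depend on $\e,\eta\in(0,1]$.

Such domains are a classical object of homogenization theory \cite{CM, Allaire}. Uniform $W^{1,p}$ estimates were found by N.~Masmoudi \cite{Masmoudi} for $\eta=1$. For general $\eta$ they are due to Z.~Shen \cite{Shen}, whose bounds carry a factor $\eta^{-\delta}$ with $\delta>0$ arbitrary. This factor was removed by Shen and J.~Wallace \cite{SW} for periodic holes in $\R^d$, and by R.~Righi and Shen \cite{RS} for non-periodic holes in a bounded domain. Our aim is a direct proof of the main theorems of \cite{Shen}, in which the factor never appears.

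The setting is that of \cite{Shen}. Put $Y=[-1/2,1/2]^d$. For $k\in\Z^d$, let $T_k\subset Y$ be the closure of a domain, and suppose that
\begin{equation}\label{holes}
B(0,c_0)\subset T_k \quad\text{ and }\quad \operatorname{dist}(T_k,\partial Y)\ge c_0
\end{equation}
with $c_0>0$ independent of $k$. The boundaries $\partial T_k$ are assumed to be $C^1$ uniformly in $k$, in the sense recalled in Section \ref{section-L}. Given a bounded $C^1$ domain $\Omega$, set
\begin{equation}\label{domains}
\omega_{\e,\eta}=\R^d\setminus\bigcup_{k\in\Z^d}\e(k+\eta T_k),
\qquad
\Omega_{\e,\eta}=\Omega\setminus\bigcup_{k:\ \e(k+Y)\subset\Omega}\e(k+\eta T_k).
\end{equation}
We write $\|\cdot\|_p$ for the norm of $L^p(D)$, $p'=\frac{p}{p-1}$, and $W^{1,p}_0(D)$ for the closure of $C_0^\infty(D)$ in $W^{1,p}(D)$. (For the domains \eqref{domains}, completion in the norm $\|\nabla\cdot\|_p$, as in \cite{Shen}, gives the same space, by Poincar\'e's inequality in each cell or in $\Omega$.)

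\begin{thm}\label{thm-1}
Let $d\ge3$, $1<p<\infty$ and $D=\omega_{\e,\eta}$. To all $F\in L^p(D)$ and $f\in L^p(D;\R^d)$ there corresponds exactly one solution $u\in W_0^{1,p}(D)$ of \eqref{DP}, and
\begin{align}
\|\nabla u\|_p&\le C
\begin{cases}
\e\eta^{1-\frac d2}\|F\|_p+\eta^{-d|\frac12-\frac1p|}\|f\|_p & \text{ if } 1<p\le2,\\
\e\eta^{1-d+\frac dp}\|F\|_p+\eta^{-d|\frac12-\frac1p|}\|f\|_p & \text{ if } 2\le p<\infty,
\end{cases}\label{m-1}\\
\|u\|_p&\le C
\begin{cases}
\e^2\eta^{2-d}\|F\|_p+\e\eta^{1-\frac dp}\|f\|_p & \text{ if } 1<p\le2,\\
\e^2\eta^{2-d}\|F\|_p+\e\eta^{1-\frac d2}\|f\|_p & \text{ if } 2\le p<\infty.
\end{cases}\label{m-2}
\end{align}
The constant $C$ depends only on $d$, $p$ and $\{T_k\}$.
\end{thm}

\begin{thm}\label{thm-2}
Let $d\ge3$, $1<p<\infty$ and $D=\Omega_{\e,\eta}$, and put $m=\min((\e\eta)^{-2},\eta^{-d})$. To all $F\in L^p(D)$ and $f\in L^p(D;\R^d)$ there corresponds exactly one solution $u\in W_0^{1,p}(D)$ of \eqref{DP}, and
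\begin{align}
\|\nabla u\|_p&\le C\Big\{\e\eta\, m^{\max(\frac12,1-\frac1p)}\|F\|_p+m^{|\frac12-\frac1p|}\|f\|_p\Big\},\label{m-3}\\
\|u\|_p&\le C\Big\{(\e\eta)^2m\,\|F\|_p+\e\eta\, m^{\max(\frac12,\frac1p)}\|f\|_p\Big\}.\label{m-4}
\end{align}
The constant $C$ depends only on $d$, $p$, $\{T_k\}$ and $\Omega$.
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{Shen} with $\delta=0$. They imply the statements with $\delta>0$, because $\eta\le 1$ and $m\ge1$. By the lower bounds in \cite[Sections 4 and 5]{Shen}, none of the powers of $\eta$ in Theorem \ref{thm-1} can be improved.

The proof uses only two features of the domain: the scale $r$ at which its boundary is $C^1$ (see Section \ref{section-L}), and its Poincar\'e constant $\sigma$. Both theorems are therefore special cases of the following one.

\begin{thm}\label{thm-3}
Let $d\ge2$ and $1<p<\infty$. Let $D\subset\R^d$ be an open set that is $C^1$ at scale $r$ with character $(L,\xi)$. Suppose that, for some $\sigma\ge r$,
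\begin{equation}\label{P}
\|v\|_2\le\sigma\|\nabla v\|_2\quad\text{ for all } v\in W^{1,2}_0(D).
\end{equation}
Then, for all $F\in L^p(D)$ and $f\in L^p(D;\R^d)$, problem \eqref{DP} has exactly one solution $u\in W_0^{1,p}(D)$. With $\kappa=(\sigma/r)^{|1-\frac2p|}$, it satisfies
\begin{align}
\sigma^{-1}\|u\|_p+\kappa^{-1}\|\nabla u\|_p&\le C\big\{\sigma\|F\|_p+\|f\|_p\big\} && \text{ if } 2\le p<\infty,\label{g-1}\\
\sigma^{-1}\|u\|_p+\|\nabla u\|_p&\le C\big\{\sigma\|F\|_p+\kappa\|f\|_p\big\} && \text{ if } 1<p\le 2,\label{g-2}
\end{align}
where $C$ depends only on $d$, $p$, $L$ and $\xi$.
\end{thm}

Here is the approach. Normalize $r=1$, take $p\ge2$, and let
$$
w=|u|^{\frac p2-1}u,\qquad M=\sigma\|F\|_p+\|f\|_p.
$$
Testing the equation with $|u|^{p-2}u$ gives
\begin{equation}\label{idea-1}
\int_D|\nabla w|^2\,dx\le C\sigma^{p-2}M^p,
\end{equation}
and then $\|u\|_p\le C\sigma M$ by \eqref{P}. This step is J.~Moser's \cite{Moser}, and it was applied to perforated domains in \cite{Masmoudi, Shen}. The papers \cite{Shen, SW, RS} retain from it only the bound for $\|u\|_p$. We retain \eqref{idea-1} itself, and show that
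\begin{equation}\label{idea-2}
\int_D|\nabla u|^p\,dx\le C\int_D\big(|\nabla w|^2+|F|^p+|f|^p\big)\,dx.
\end{equation}
Indeed, on a ball of unit size the usual $W^{1,p}$ estimate bounds $\nabla u$ by the oscillation of $u$, and $|u(x)-u(y)|^p\le C|w(x)-w(y)|^2$. Together, \eqref{idea-1} and \eqref{idea-2} give \eqref{g-1}, and \eqref{g-2} is its dual.

By comparison, the proof in \cite{Shen} has $|u|^p$ in the place of $|\nabla w|^2$ in \eqref{idea-2}. This wastes a factor $\sigma^{2/p}$ in $\|\nabla u\|_p$, most of which is then recovered, separately for $F$ and for $f$, by Riesz--Thorin interpolation between $2$ and an exponent $p_0\to\infty$. The shortest earlier route to $\delta=0$ that we know is \cite[Remark 2.5 and Theorem 3.2]{RS}. It also uses Moser's step and interpolation, and in addition a cell estimate from \cite{SW}, which rests on correctors and on weighted estimates in exterior domains. A corrector is needed there in order to subtract an average of $u$ on a cell that contains a hole. We subtract averages at the scale of the holes, where none is needed.

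The elementary inequality between $u$ and $w$ is classical. It underlies the H\"older continuity of the Mazur map, and the same substitution is used in \cite{Matousek} to pass from $L^2$ to $L^p$ Poincar\'e inequalities on graphs. What appears to be new is \eqref{idea-2}, and with it Theorem \ref{thm-3}. Beyond textbook facts, the only result we quote is the $W^{1,p}$ estimate in a bounded $C^1$ domain \cite{JK}. It is also used in \cite{Shen, RS}, and we apply it only in domains of unit size whose geometry involves no small parameter.

\section{Local estimates}\label{section-L}

The first lemma is a well-known Poincar\'e inequality, with its usual proof; see \cite{Allaire} and \cite[Lemma 2.1]{Shen}.

\begin{lemma}\label{lemma-P}
Let $0<\rho<R$. If $v\in C^1(\R^d)$ vanishes on $B(y,\rho)$, then
\begin{equation}\label{P-ball}
\int_{B(y,R)}|v|^2\,dx\le R^d\left(\int_\rho^R s^{1-d}\,ds\right)\int_{B(y,R)}|\nabla v|^2\,dx.
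\end{equation}
\end{lemma}

\begin{proof}
For $|\theta|=1$ and $0<t<R$, the Cauchy--Schwarz inequality gives
$$
|v(y+t\theta)|^2\le\left(\int_\rho^R|\nabla v(y+s\theta)|\,ds\right)^2
\le\int_\rho^Rs^{1-d}\,ds\int_\rho^R|\nabla v(y+s\theta)|^2s^{d-1}\,ds.
$$
Now integrate against $t^{d-1}\,dt\,d\theta$.
\end{proof}

Let $L\ge0$, and let $\xi$ be a nondecreasing function on $[0,\infty)$ with $\xi(0+)=0$. An open set $D$ is said to be \emph{$C^1$ at scale $r$ with character $(L,\xi)$} if each $z\in\partial D$ is the origin of an orthonormal coordinate system in which
\begin{equation}\label{chart}
D\cap B(0,6r)=\big\{(x',x_d)\in B(0,6r):\ x_d>\psi(x')\big\},
\end{equation}
where $\psi\in C^1(\R^{d-1})$ satisfies
$$
\psi(0)=0,\qquad|\nabla\psi|\le L,\qquad|\nabla\psi(x')-\nabla\psi(y')|\le\xi(|x'-y'|/r).
$$
In this case $D$ is $C^1$ at every smaller scale, and $tD$ is $C^1$ at scale $tr$, with the same character. Every bounded $C^1$ domain is $C^1$ at some scale. The uniformity assumption on $\{T_k\}$ means that the sets $\R^d\setminus T_k$ are $C^1$ at a common scale with a common character.

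We shall use the following result of D.~Jerison and C.~Kenig \cite{JK}.

\begin{thm}\label{thm-JK}
Let $U$ be a bounded $C^1$ domain and $1<p<\infty$. For $G\in L^p(U)$ and $g\in L^p(U;\R^d)$, the equation $-\Delta v=G+\dv(g)$ has a unique solution $v\in W_0^{1,p}(U)$, and
\begin{equation}\label{JK}
\|\nabla v\|_{L^p(U)}\le C\big\{\|G\|_{L^p(U)}+\|g\|_{L^p(U)}\big\},
\end{equation}
where $C$ depends only on $d$, $p$, a bound for the diameter of $U$, and the scale and character of $U$.
\end{thm}

If $p\ge2$, then $W^{1,p}_0(U)\subset W^{1,2}_0(U)$, so \eqref{JK} applies to the solution in $W_0^{1,2}(U)$.

The next lemma is the main step. Functions on $D$ are always extended by zero to $\R^d$. Note that if $u\in W^{1,2}_0(D)$ is bounded, then $|u|^su\in W_0^{1,2}(D)$ for every $s\ge0$, by the chain rule.

\begin{lemma}\label{lemma-key}
Let $2\le p<\infty$, and let $D$ be $C^1$ at scale $1$ with character $(L,\xi)$. Suppose that $u\in W_0^{1,2}(D)$ is a bounded solution of \eqref{DP} with $F\in L^p(D)$ and $f\in L^p(D;\R^d)$, and let $w=|u|^{\frac p2-1}u$. Then
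\begin{equation}\label{key}
\int_D|\nabla u|^p\,dx\le C\int_D\big(|\nabla w|^2+|F|^p+|f|^p\big)\,dx,
\end{equation}
where $C$ depends only on $d$, $p$, $L$ and $\xi$.
\end{lemma}

\begin{proof}
Let $H=|\nabla w|^2+|F|^p+|f|^p$. We first show that
\begin{equation}\label{ball}
\int_B|\nabla u|^p\,dx\le C\int_{2B}H\,dx
\end{equation}
for two kinds of balls $B$. To each such ball we attach a set $E\subset 2B$ with $|E|\ge c(d,L)>0$, and a bounded $C^1$ domain $U$ with $U\cap2B=D\cap2B$.

\begin{enumerate}
\item[(i)] $B$ has radius $1$ and $2B\subset D$. Take $E=U=2B$.

\item[(ii)] $B$ has radius $3$ and its center lies on $\partial D$. Use the coordinates \eqref{chart}. Take $E=2B\setminus D$, which contains $2B\cap\{x_d\le-L|x'|\}$. Let $U$ be the image under $x\mapsto(x',x_d+\psi(x'))$ of a fixed bounded smooth domain that coincides with $\{x_d>0\}$ in $B(0,6+6L)$. The diameter, scale and character of $U$ are controlled by $d$, $L$ and $\xi$.
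\end{enumerate}

Let $a$ be the average of $u$ over $E$. In case (ii) we have $a=0$. Choose $\varphi\in C_0^\infty(2B)$ with $\varphi=1$ on $B$ and $\|\varphi\|_{C^2}\le C$. In both cases $v=(u-a)\varphi$ belongs to $W^{1,2}_0(U)$, and
$$
-\Delta v=\varphi F-f\cdot\nabla\varphi+(u-a)\Delta\varphi+\dv\big(\varphi f-2(u-a)\nabla\varphi\big)\quad\text{ in } U.
$$
Hence \eqref{JK} gives the standard estimate
\begin{equation}\label{standard}
\int_B|\nabla u|^p\,dx\le C\int_{2B}\big(|u-a|^p+|F|^p+|f|^p\big)\,dx.
\end{equation}

For $q\ge1$ and $s,t\in\R$ one has
\begin{equation}\label{Mazur}
|s-t|^q\le2^{q-1}\big||s|^{q-1}s-|t|^{q-1}t\big|.
\end{equation}
This follows from the superadditivity of $\tau\mapsto\tau^q$ on $[0,\infty)$ when $st\ge0$, and from its convexity when $st<0$. We apply in turn Jensen's inequality, \eqref{Mazur} with $q=p/2$, and the Poincar\'e inequality for $w$ on the ball $2B$:
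$$
\aligned
\int_{2B}|u-a|^p\,dx
&\le\frac1{|E|}\int_{2B}\int_{2B}|u(x)-u(y)|^p\,dx\,dy\\
&\le C\int_{2B}\int_{2B}|w(x)-w(y)|^2\,dx\,dy
\le C\int_{2B}|\nabla w|^2\,dx.
\endaligned
$$
Inserting this in \eqref{standard} proves \eqref{ball}.

It follows that, for every $y\in\R^d$,
\begin{equation}\label{every-ball}
\int_{B(y,1)}|\nabla u|^p\,dx\le C\int_{B(y,8)}H\,dx.
\end{equation}
Indeed, this is trivial if $B(y,2)$ misses $D$, and case (i) applies if $B(y,2)\subset D$. Otherwise $B(y,2)$ contains a point $z\in\partial D$, and case (ii) applies because $B(y,1)\subset B(z,3)$ and $B(z,6)\subset B(y,8)$. Integrating \eqref{every-ball} in $y$ over $\R^d$ gives \eqref{key}.
\end{proof}

\section{Global estimates}\label{section-G}

Assume \eqref{P}, and let $F\in C_0^\infty(D)$ and $f\in C_0^\infty(D;\R^d)$. By the Lax--Milgram theorem there is a unique $u\in W^{1,2}_0(D)$ such that
\begin{equation}\label{weak}
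\int_D\nabla u\cdot\nabla v\,dx=\int_D(Fv-f\cdot\nabla v)\,dx\quad\text{ for all } v\in W_0^{1,2}(D).
\end{equation}
We call $u$ the energy solution with data $(F,f)$. The following lemma is the test function argument of \cite{Moser, Masmoudi} and \cite[Theorem 3.3]{Shen}, with the conclusion stated for $\nabla w$.

\begin{lemma}\label{lemma-M}
Let $2\le p<\infty$, and let $F$, $f$ and $u$ be as above. Then $u$ is bounded, and $w=|u|^{\frac p2-1}u$ satisfies
\begin{equation}\label{Moser}
\|\nabla w\|_2^{2/p}\le C\sigma^{1-\frac2p}M,\quad\text{ where } M=\sigma\|F\|_p+\|f\|_p
\end{equation}
and $C$ depends only on $p$.
\end{lemma}

\begin{proof}
Since $u$ is smooth in $D$, there is $N>0$ with $|u|\le N$ on the support of $F+\dv(f)$. Taking $v=(\pm u-N)_+$ in \eqref{weak} gives $\nabla v=0$, so $v=0$ by \eqref{P}. Thus $|u|\le N$ in $D$.

We may therefore take $v=|u|^{p-2}u$ in \eqref{weak}. As $\nabla w=\frac p2|u|^{\frac p2-1}\nabla u$, the result is
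$$
\frac{4(p-1)}{p^2}\int_D|\nabla w|^2\,dx=\int_D|u|^{\frac p2-1}\Big(Fw-\frac{2(p-1)}{p}\,f\cdot\nabla w\Big)\,dx.
$$
Here $|u|^{\frac p2-1}=|w|^{1-\frac2p}$. H\"older's inequality with exponents $\frac{2p}{p-2}$, $p$, $2$, followed by \eqref{P}, yields
$$
\|\nabla w\|_2^2\le C\|w\|_2^{1-\frac2p}\big\{\|F\|_p\|w\|_2+\|f\|_p\|\nabla w\|_2\big\}
\le C\sigma^{1-\frac2p}M\,\|\nabla w\|_2^{2-\frac2p}.
$$
Since $\|\nabla w\|_2$ is finite, \eqref{Moser} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}]
Replace $D$ by $r^{-1}D$, $\sigma$ by $\sigma/r$, and $u$, $F$, $f$ by $u(rx)$, $r^2F(rx)$, $rf(rx)$. Every term in \eqref{g-1} and \eqref{g-2} is multiplied by $r^{1-d/p}$, so we may assume that $r=1\le\sigma$. To begin with, let $u$ be the energy solution with data $F,f\in C_0^\infty$.

\medskip

\noindent\emph{The case $p\ge2$.} By \eqref{P} and Lemma \ref{lemma-M},
$$
\|u\|_p=\|w\|_2^{2/p}\le\sigma^{2/p}\|\nabla w\|_2^{2/p}\le C\sigma M.
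$$
By Lemmas \ref{lemma-key} and \ref{lemma-M}, and since $\sigma\ge1$,
$$
\|\nabla u\|_p\le C\big\{\|\nabla w\|_2^{2/p}+\|F\|_p+\|f\|_p\big\}\le C\sigma^{1-\frac2p}M=C\kappa M.
$$
This is \eqref{g-1}.

\medskip

\noindent\emph{The case $p\le2$.} Let $v$ be the energy solution with data $G,g\in C_0^\infty$. The exponents $p$ and $p'$ have the same $\kappa$. Using \eqref{weak} for both $u$ and $v$, and then \eqref{g-1} for $v$ with exponent $p'$, we find
$$
\aligned
\left|\int_D(Gu-g\cdot\nabla u)\,dx\right|
&=\left|\int_D(Fv-f\cdot\nabla v)\,dx\right|\\
&\le C\big\{\sigma\|F\|_p+\kappa\|f\|_p\big\}\big\{\sigma\|G\|_{p'}+\|g\|_{p'}\big\}.
\endaligned
$$
As $G$ and $g$ are arbitrary, this is \eqref{g-2}.

\medskip

\noindent\emph{Existence and uniqueness.} We have shown that the zero extension of $u$ lies in $W^{1,p}(\R^d)$ for every $1<p<\infty$. Because $D$ lies locally above a graph, this implies that $u\in W^{1,p}_0(D)$ \cite[Theorem 5.29]{AF}. Approximating general data in $L^p$ by data in $C_0^\infty$, we obtain a solution in $W^{1,p}_0(D)$ with the stated bounds.

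Finally, suppose that $u\in W^{1,p}_0(D)$ is harmonic in $D$. For $G\in C_0^\infty(D)$, the energy solution $v$ with data $(G,0)$ belongs to $W_0^{1,p'}(D)$. Hence each of $u$ and $v$ is an admissible test function in the equation of the other, and
$$
\int_DGu\,dx=\int_D\nabla v\cdot\nabla u\,dx=0.
$$
Thus $u=0$.
\end{proof}

\section{Estimates in perforated domains}\label{section-P}

It remains to identify $r$ and $\sigma$ for the domains \eqref{domains}. In this section, constants may depend on $d$, $p$, $\{T_k\}$ and, in the case of $\Omega_{\e,\eta}$, on $\Omega$.

\begin{lemma}\label{lemma-geo}
Let $d\ge3$, and let $D$ be $\omega_{\e,\eta}$ or $\Omega_{\e,\eta}$. Then $D$ is $C^1$ at scale $c\,\e\eta$, with $c\in(0,1]$ and the character independent of $\e$ and $\eta$. Moreover,
\begin{equation}\label{P-holes}
\|v\|_2\le C\e\eta^{1-\frac d2}\|\nabla v\|_2\quad\text{ for all } v\in W_0^{1,2}(D).
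\end{equation}
\end{lemma}

\begin{proof}
We regard $\omega_{\e,\eta}$ as the case $\Omega=\R^d$. The sets $\R^d\setminus T_k$ and $\Omega$ are $C^1$ at a common scale $r_0$ with a common character. So $\Omega$ and the complement of each hole are $C^1$ at scale $r_0\e\eta$ with that character. By \eqref{holes}, the holes are at distance at least $c_0\e$ from each other and from $\R^d\setminus\Omega$. The first assertion follows, with $c=\min(r_0,c_0/6)$.

Next, let $Q_k=\e(k+Y)$ be a cell that meets $D$. There is a ball $B(y_k,c_1\e\eta)$, disjoint from $D$, with $|y_k-\e k|\le d\e$ and $c_1\in(0,c_0]$ fixed. If $Q_k\subset\Omega$, take $y_k=\e k$. Otherwise $Q_k$ contains a point $z\in\partial\Omega$, and $B(z,\e)\setminus\Omega$ contains a ball of radius $c_1\e$, since $\Omega$ is a bounded $C^1$ domain. The balls $B(y_k,2d\e)\supset Q_k$ cover $D$, and their overlap is bounded in terms of $d$. For $v\in C_0^\infty(D)$, Lemma \ref{lemma-P} gives
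$$
\int_{B(y_k,2d\e)}|v|^2\,dx\le C\e^d(\e\eta)^{2-d}\int_{B(y_k,2d\e)}|\nabla v|^2\,dx.
$$
Summation over $k$ and density yield \eqref{P-holes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
By Lemma \ref{lemma-geo}, Theorem \ref{thm-3} applies with $r=c\,\e\eta$ and $\sigma=C\e\eta^{1-\frac d2}$, where $C\ge1$. Up to constant factors,
$$
\sigma^2\approx\e^2\eta^{2-d},\qquad
\kappa\approx\eta^{-d|\frac12-\frac1p|},\qquad
\sigma\kappa\approx
\begin{cases}
\e\eta^{1-\frac dp} & \text{ if } p\le2,\\
\e\eta^{1-d+\frac dp} & \text{ if } p\ge2.
\end{cases}
$$
With these values, \eqref{g-1} and \eqref{g-2} are \eqref{m-1} and \eqref{m-2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Besides \eqref{P-holes}, we now have the Poincar\'e inequality of $\Omega$, namely $\|v\|_2\le C\|\nabla v\|_2$. So Theorem \ref{thm-3} applies with $r=c\,\e\eta$ and
$$
\sigma=C\min\big(1,\e\eta^{1-\frac d2}\big)=C\e\eta\,m^{\frac12}\ge r.
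$$
Then $\kappa\approx m^{|\frac12-\frac1p|}$, and \eqref{g-1} and \eqref{g-2} are \eqref{m-3} and \eqref{m-4}.
\end{proof}

\begin{remark}
For $d=2$, Lemma \ref{lemma-P} gives \eqref{P-holes} with $\e|\ln(\eta/2)|^{1/2}$ in the place of $\e\eta^{1-\frac d2}$. Theorem \ref{thm-3} then yields the two-dimensional estimates of \cite[Theorem 5.6 and Section 6]{Shen}, with powers of $|\ln(\eta/2)|$ in the place of $\eta^{-\delta}$. It does not yield two later refinements, which lie beyond the statements of \cite{Shen}: the optimal powers of the logarithm for $d=2$ \cite{SW, RS}, and the finer bounds of \cite{RS} in $\Omega_{\e,\eta}$ when $\e\eta^{1-\frac d2}\gg1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AF}
R.~A. Adams and J.~J.~F. Fournier, \emph{Sobolev Spaces}, 2nd ed., Academic Press, 2003.

\bibitem{Allaire}
G.~Allaire, \emph{Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes, II}, Arch. Rational Mech. Anal. \textbf{113} (1990), 261--298.

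\bibitem{CM}
D.~Cioranescu and F.~Murat, \emph{A strange term coming from nowhere}, Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, pp.~45--93.

\bibitem{JK}
D.~Jerison and C.~E. Kenig, \emph{The inhomogeneous Dirichlet problem in Lipschitz domains}, J. Funct. Anal. \textbf{130} (1995), 161--219.

\bibitem{Masmoudi}
N.~Masmoudi, \emph{Some uniform elliptic estimates in a porous medium}, C. R. Math. Acad. Sci. Paris \textbf{339} (2004), 849--854.

\bibitem{Matousek}
J.~Matou\v{s}ek, \emph{On embedding expanders into $\ell_p$ spaces}, Israel J. Math. \textbf{102} (1997), 189--197.

\bibitem{Moser}
J.~Moser, \emph{A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations}, Comm. Pure Appl. Math. \textbf{13} (1960), 457--468.

\bibitem{RS}
R.~Righi and Z.~Shen, \emph{Dirichlet problems in perforated domains}, arXiv:2402.13021 (2024).

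\bibitem{Shen}
Z.~Shen, \emph{Uniform estimates for Dirichlet problems in perforated domains}, arXiv:2208.12198 (2022).

\bibitem{SW}
Z.~Shen and J.~Wallace, \emph{Uniform $W^{1,p}$ estimates and large-scale regularity for Dirichlet problems in perforated domains}, J. Funct. Anal. \textbf{285} (2023), no.~10, 110118.

\end{thebibliography}

\end{document}
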